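\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Relations beyond Chern-Weil theory]{Relations beyond Chern-Weil theory for foliations with Cartan connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A foliation with a transverse Cartan geometry has a characteristic map defined on a truncated Weil algebra. For Riemannian foliations this map is universally injective. We show that injectivity fails, by a wide margin, for non-compact structure groups. For linear connections in large even codimension, almost all the classes vanish on every foliation. For torsion-free geometries whose group is semisimple without compact factors, we determine the kernel in top degree. For pseudo-Riemannian foliations we obtain new topological obstructions, sharp in index two, which have no natural primitives.
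\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chern-Weil theory gives a list of characteristic classes for each kind of geometry, together with relations among them. A basic question is whether those are the only relations. Its best known instance, going back to Bott and Haefliger \cite{BH}, asks whether every Gelfand-Fuks class is non-zero on some foliation.

Accornero, de Melo and Struchiner \cite{AMS} recently developed a Chern-Weil theory for Lie groupoids with Cartan connections. One of their aims is to pass from Haefliger's integrable geometries to geometries that have local invariants. We study the question above for the standard examples of the latter, namely transverse Cartan geometries with reductive structure group $G$. In codimension $q=2n$, the list of classes is the cohomology of the Weil algebra of $G$ truncated above polynomial degree $n$ \cite{KT,KT2}. When $G=SO_q$, no further relation holds \cite{Hur}.

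For non-compact $G$ we find that the answer is negative. A characteristic form of degree $q$ is supported where the curvature is non-zero. There the curvature reduces the structure group to its own stabilizer, and this kills classes coming from the symmetric space of $G$. The reduction is not continuous, and the Weil algebra does not see it.

Our method applies to the \emph{residual} classes, those of maximal transverse degree. It uses local invariants in an essential way. In particular, it does not settle the original question of Bott and Haefliger, on foliations with no transverse structure.

\subsection*{The main results}
Let $\g=\kk\oplus\p$ be a Cartan decomposition. A $K$-invariant form $u$ on $\p$ and an invariant polynomial $f$ of degree $n$ on $\g$ define a class $u\otimes f$. A curvature tensor $R$ determines a top form $f(R)$ on $\R^q$ and a subspace $\p_R=\{A\in\p: A\cdot R=0\}$.

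\begin{theorem*}[Corollary \ref{cor:criterion}]
If $u$ vanishes on $\p_R$ whenever $f(R)\neq0$, then the class $u\otimes f$ vanishes on every Cartan foliation with group $G$.
\end{theorem*}

The hypothesis is a matter of linear algebra, and it is often satisfied.

\begin{theorem*}[Theorem \ref{thm:linear}]
Consider framed foliations of even codimension $q$ with a transverse linear connection. As $q\to\infty$, the rank of the universal characteristic map, divided by the dimension of its domain, tends to zero. The residual classes span a space of dimension at least $2^{q-1}$, on which the rank is at most $2^{q/2+O(\sqrt q)}$. The exponent $q/2$ is optimal.
\end{theorem*}

In the highest degree the criterion is also necessary.

\begin{theorem*}[Theorem \ref{thm:top}]
Let $G$ be semisimple without compact factors. A class of top degree vanishes on all torsion-free Cartan foliations if and only if it vanishes on the transversely symmetric ones.
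\end{theorem*}

Some of the relations involve only the topology of the normal bundle.

\begin{theorem*}[Theorem \ref{thm:index2} and Proposition \ref{prop:natural}]
Consider transversely oriented and time-oriented pseudo-Riemannian foliations of signature $(2,q-2)$, with $4\mid q$. Let $e$ be the Euler class of a timelike plane in the normal bundle, and let $p_J$ be a monomial of degree $q$ in the Pontryagin classes of the normal bundle. Then
\[
e^{q/2}\,p_J=0
\]
in real cohomology, and the exponent $q/2$ cannot be lowered. On the other hand, for all $k\le q-2$ the class $e^kp_J$ is non-zero in the truncated Weil algebra, and it has no primitive that is a smooth natural expression in the metric.
\end{theorem*}

We also obtain a Hirzebruch proportionality principle for all indefinite K\"ahler foliations, with no assumption on the curvature (Corollary \ref{cor:kahler}).

\subsection*{Related work}
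The truncation comes from the strengthening of Bott's vanishing theorem due to Pasternack and Molino, and the characteristic map is that of Kamber and Tondeur; see \cite{KT,KT2}. For the groupoid point of view see \cite{AC,AMS}.

Localizing residual classes on saturated sets is an idea of Duminy and of Heitsch and Hurder \cite{HH}. Hurder and Katok \cite{HK} showed that the resulting Weil measures are governed by the measurable cohomology class of the normal cocycle. Theorem \ref{thm:local} is a version of their principle, proved here directly. The case $m=1$ of Theorem \ref{thm:linear}(1) is close to their vanishing of the Godbillon measure in the presence of an invariant transverse volume. The use of stabilizers of invariant tensors is familiar from the work of Zimmer \cite{Zim} and Gromov. What we believe to be new is the application of these ideas to the curvature, and the universal relations that follow.

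\subsection*{Structure of the paper}
Section \ref{sec:setup} recalls the characteristic map. Section \ref{sec:primitives} constructs primitives of invariant forms on symmetric spaces, which Section \ref{sec:local} uses to prove the criterion. Section \ref{sec:examples} treats the individual geometries.

\section{Cartan foliations and their characteristic map}\label{sec:setup}

Throughout, $G$ is the identity component of a real algebraic matrix group that is stable under transposition. We write $K$ for its subgroup of orthogonal matrices and $\p$ for the symmetric matrices in $\g$. The symmetric space $Y=G/K$ has base point $o$, dimension $d$ and volume form $v$. Elements of $(\Lambda^\bullet\p^*)^K$ are identified with $G$-invariant forms on $Y$; these are closed. The algebra of invariant polynomials is $I^\bullet(G)$.

\subsection{Foliated bundles}
Let $X$ be a manifold, not necessarily compact, with a foliation of codimension $q$ and normal bundle $N$. Let $F^j$ be the $j$-th power of the ideal of forms vanishing on the leaves. Since $F^{q+1}=0$, the product of a leafwise form with an element of $F^q$ is a well defined form on $X$.

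A \textbf{foliated $G$-bundle} is a principal bundle $P\to X$ with a flat connection along the leaves. A \textbf{basic tensor} with values in an algebraic representation $V$ is a section $\tau$ of $P\times_GV$ that is parallel along the leaves. For a $G$-invariant set $S\subset V$, the set $X_S$ where $\tau$ takes values in $S$ is a union of leaves.

Fix a reduction of $P$ to $K$. In a flat trivialization over a plaque, the reduction is a map $y$ from the plaque to $Y$. For $u\in(\Lambda^\bullet\p^*)^K$, the forms $y^*u$ define a closed leafwise form $u_X$.

\begin{definition}
Let $G\subset GL_q(\R)$. A \textbf{Cartan foliation} with group $G$ is a foliation with a $G$-structure $P$ on $N$ and a connection $\theta$ on $P$, both locally pulled back from the space of plaques.
\end{definition}

In the terms of \cite{AMS}, this is a transverse Cartan geometry with admissible data $(G,\g\oplus\R^q)$. The curvature form $\Omega$ lies in $F^2$. It defines a basic tensor $R$ with values in $\Lambda^2(\R^q)^*\otimes\g$. If $\theta$ is torsion-free, $R$ lies in the subspace $\mathcal R$ defined by the first Bianchi identity.

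\subsection{The truncated Weil algebra}
Let $q=2n$, and let $W(\g)_n$ be the quotient of the Weil algebra $\Lambda\g^*\otimes S\g^*$ by the ideal generated by $S^{n+1}\g^*$. Its $K$-basic subcomplex is $W(\g,K)_n$. Evaluating on $\theta$ and $\Omega$ gives the \textbf{characteristic map}
\[
\kappa:H^\bullet(W(\g,K)_n)\longrightarrow H^\bullet(X;\R).
\]
If the foliation is \textbf{framed}, meaning that a smooth trivialization of $P$ is given, then $\kappa$ is defined on $H^\bullet(W(\g)_n)$. The \textbf{universal characteristic map} of a class of foliations is the product of the maps $\kappa$ over all its members.

For $u\in(\Lambda^\bullet\p^*)^K$ and $f\in I^n(G)$, the element $u\otimes f$ is a cocycle, and
\[
\kappa(u\otimes f)=[u_X\wedge f(\Omega)].
\]
In a frame, $f(\Omega)$ is given by an element $f(R)\in\Lambda^q(\R^q)^*$ that depends polynomially and equivariantly on $R$.

\begin{lemma}\label{lem:formal}
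The top degree of $H^\bullet(W(\g,K)_n)$ is at most $d+q$, and $f\mapsto v\otimes f$ identifies $I^n(G)$ with $H^{d+q}(W(\g,K)_n)$. If $G$ and $K$ have equal rank, then all of $(\Lambda^\bullet\p^*)^K\otimes I^n(G)$ injects in cohomology.
\end{lemma}

\begin{proof}
Filter by polynomial degree. The first page of the spectral sequence is
\[
\bigoplus_{j\le n}H^\bullet(\g,K;S^j\g^*)=(\Lambda^\bullet\p^*)^K\otimes I^{\le n}(G).
\]
The remaining differentials lower the exterior degree by an odd number and raise the polynomial degree. Hence $v\otimes I^n(G)$ survives. In equal rank $(\Lambda^\bullet\p^*)^K$ is concentrated in even degrees, so those differentials vanish.
\end{proof}

The connection $\theta_\kk$ induced on the $K$-reduction has curvature
\begin{equation}\label{eq:primary}
\Omega_\kk-\tfrac12[\theta_\p,\theta_\p].
\end{equation}
Its Chern-Weil forms therefore restrict to the leaves as forms $u_X$. So the classes $\kappa(u\otimes f)$ include the product of $[f(\Omega)]$ with any primary class of the $K$-bundle.

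\section{Primitives of linear growth}\label{sec:primitives}

Let $V$ be an algebraic representation of $G$. For $w\in V$ we set
\[
\p_w=\{A\in\p:A\cdot w=0\}.
\]
The stabilizer of $w$ has finitely many components, and its orbit is a locally closed submanifold of $V$ \cite[\S3.1]{Zim}. We use three facts about real algebraic groups.
\begin{itemize}
\item A unipotent subgroup $U$ of a connected reductive group lies in the unipotent radical of a parabolic subgroup that contains the normalizer of $U$ \cite{BT}.
\item Every algebraic group has a Levi decomposition, and every reductive subgroup lies in a Levi subgroup \cite{Mos2}.
\item Nested reductive subgroups of a reductive group are stable under a common Cartan involution \cite{Mos}.
\end{itemize}

\begin{proposition}\label{prop:primitive}
Let $H$ be the stabilizer of $w\in V$, and let $\rho$ be the distance in $Y$ to the orbit $Ho$. Let $u\in(\Lambda^k\p^*)^K$, $k\ge1$, vanish on $\p_{gw}$ for all $g\in G$. Then $u=d\eta$ for a smooth $H$-invariant form $\eta$ on $Y$ satisfying
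\[
|\eta|\le C(1+\rho).
\]
\end{proposition}

\begin{proof}
It suffices to find such a form invariant under the identity component $H^0$, since we can then average over $H/H^0$. We take identity components of all the groups below.

Write $H^0=L\ltimes U$, with $L$ reductive and $U$ unipotent. By the facts above, there is a parabolic subgroup $Q=M\ltimes U_Q$ with $L\subset M$ and $U\subset U_Q$. There is also a point $y=go$ whose Cartan involution preserves $L$ and $M$. The orbits $Y_L=Ly\subset Y_M=My$ are totally geodesic. Translation by $g^{-1}$ carries $T_yY_L$ into $\p_{g^{-1}w}$. Hence $u$ restricts to zero on $Y_L$.

We first pass from $Y$ to $Y_M$. The group $Q$ is transitive on $Y$, and the action map $U_Q\times Y_M\to Y$ is a diffeomorphism. The resulting projection $\pi:Y\to Y_M$ is equivariant with respect to $Q\to M$. By transitivity, $\pi$ is Lipschitz and every $Q$-invariant form on $Y$ is bounded.

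The $Q$-invariant forms make up the relative Lie algebra complex $C^\bullet(\mathfrak q,M_y)$. Choose $E$ in the centre of $\mathfrak m$ acting diagonalizably, with positive eigenvalues, on $\mathfrak u_Q$. Then $\mathcal L_E=d\iota_E+\iota_Ed$ is a diagonalizable operator on this complex. Its kernel consists of the forms pulled back by $\pi$. The closed form $u-\pi^*u$ vanishes on $Y_M$, so it lies in the sum of the non-zero eigenspaces. Therefore
\[
u-\pi^*u=d\eta_1
\]
with $\eta_1$ invariant under $Q$, and hence bounded.

Next we pass from $Y_M$ to $Y_L$. Since the curvature is non-positive, the normal exponential map of $Y_L$ in $Y_M$ is a diffeomorphism. Let $r_t$, $0\le t\le1$, multiply normal vectors by $t$. Each $r_t$ is $L$-equivariant and $1$-Lipschitz, and the path $t\mapsto r_t(z)$ has speed $\operatorname{dist}(z,Y_L)$. As $r_0^*u=0$, the homotopy formula gives an $L$-invariant form $\eta_2$ on $Y_M$ with
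\[
u|_{Y_M}=d\eta_2,\qquad |\eta_2|\le C\operatorname{dist}(\,\cdot\,,Y_L).
\]

The form $\eta=\eta_1+\pi^*\eta_2$ is an $H^0$-invariant primitive of $u$. The bound follows because $\pi$ is Lipschitz, $\pi(H^0y)=Y_L$, and $H^0y$ is at finite Hausdorff distance from $Ho$.
\end{proof}

\section{Localization on stabilizers}\label{sec:local}

The primitives just constructed need not depend continuously on $w$. We will use them on one orbit at a time.

\begin{theorem}\label{thm:local}
Let $P$ be a foliated $G$-bundle in any codimension $q$, and let $\tau$ be a basic tensor with values in $V$. Let $u\in(\Lambda^k\p^*)^K$, $k\ge1$. Let $S\subset V$ be an invariant Borel set such that $u$ vanishes on $\p_w$ for all $w\in S$. If $\zeta\in F^q$ is closed and vanishes almost everywhere outside $X_S$, then $u_X\wedge\zeta$ is exact.
\end{theorem}

\begin{proof}
The form $u_X\wedge\zeta$ is closed. By Poincar\'e duality, it is enough to prove that
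\[
\int_{X_S}u_X\wedge\xi=0,\qquad \xi=\zeta\wedge\alpha,
\]
for every closed, compactly supported form $\alpha$ of complementary degree with values in the orientation bundle. The form $\xi$ is closed, has compact support and lies in $F^q$.

\smallskip
\emph{Step 1: test forms.} A $K$-equivariant map $\beta:V\to\Lambda^\bullet\p^*$ is the same as a family $(\beta_w)_{w\in V}$ of forms on $Y$ satisfying $g^*\beta_{gw}=\beta_w$. The correspondence is $\beta(w)=\beta_w(o)$. If $\beta$ is smooth, we write $d\beta$ for the family $(d\beta_w)$.

In a flat trivialization over a plaque, $\tau$ is a constant $w$. The forms $y^*\beta_w$ define a leafwise form $\beta_X$, and $(d\beta)_X$ is its leafwise differential. We claim that
\begin{equation}\label{eq:stokes}
\int_{X_B}(d\beta)_X\wedge\xi=0
\end{equation}
for every smooth $\beta$ of degree $k-1$ and every invariant Borel set $B\subset V$. Indeed, the integrand is the differential of $\beta_X\wedge\xi\in F^q$. A partition of unity writes this last form as a finite sum of elements of $F^q$ supported in foliation charts. For each of them, Stokes' theorem on the plaques and Fubini's theorem give zero, because $X_B$ is a union of leaves.

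\smallskip
\emph{Step 2: disintegration.} Choose a positive smooth density $\mu$ on $X$ and restrict it to the support of $\xi$. For $\beta$ of degree $k$, write $\beta_X\wedge\xi=\langle\beta\rangle\,\mu$. Computing $\tau$ in frames of the $K$-reduction, we have
\begin{equation}\label{eq:bound}
|\langle\beta\rangle(x)|\le C\,|\beta(\tau(x))|,
\end{equation}
and $\tau$ is bounded on the support of $\xi$.

The orbits in $V$ are locally closed, so the saturations of a countable base of open sets separate them. This gives a Borel map $V\to\{0,1\}^{\mathbb N}$ whose non-empty fibres are the orbits. We can therefore disintegrate
\[
\mu=\int\mu_O\,d\lambda(O),
\]
where $O$ runs over the orbits and $\mu_O$ is a probability measure carried by $X_O$. Set $T_O(\beta)=\int\langle\beta\rangle\,d\mu_O$. This number depends only on $\beta|_O$.

By \eqref{eq:stokes}, for each smooth $\beta$ we have $T_O(d\beta)=0$ for almost every $O$. Apply this to a countable family that is dense for $C^1$ convergence on compact sets, and use \eqref{eq:bound}. We conclude that almost every $O$ satisfies
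\begin{equation}\label{eq:cycle}
T_O(d\beta)=0\quad\text{for all smooth }\beta\text{ of degree }k-1.
\end{equation}

\smallskip
\emph{Step 3: a single orbit.} Let $O=Gw\subset S$ satisfy \eqref{eq:cycle}, and take $H$, $\rho$ and $\eta$ from Proposition \ref{prop:primitive}. Families $\beta$ defined only over $O$ correspond to $H$-invariant forms $\beta_w$ on $Y$. If $\rho$ is bounded on the support of $\beta_w$, then $\beta$ has compact support in $O$. Since $O$ is locally closed, such a $\beta$ extends smoothly to $V$. Averaging makes the extension $K$-equivariant, so \eqref{eq:cycle} applies to it.

For large $j$, choose smooth $H$-invariant functions $\chi_j:Y\to[0,1]$ such that
\[
\chi_j=1\ \text{ on }\{\rho\le j\},\qquad
\chi_j=0\ \text{ on }\{\rho\ge4j\},\qquad |d\chi_j|\le C/j.
\]
They are obtained by convolving piecewise linear functions of $\rho$ with a fixed radial bump function. Applying \eqref{eq:cycle} to $\chi_j\eta$ gives
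\[
T_O(\chi_ju)=-T_O(d\chi_j\wedge\eta).
\]
Because $\eta$ grows linearly, the forms $d\chi_j\wedge\eta$ are uniformly bounded. They also tend to zero pointwise. By \eqref{eq:bound} and dominated convergence, $T_O(u)=0$. Integrating over the orbits in $S$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $q=2n$, $u\in(\Lambda^k\p^*)^K$ with $k\geq1$, and $f\in I^n(G)$. Suppose that $u$ vanishes on $\p_R$ for every $R\in\Lambda^2(\R^q)^*\otimes\g$ with $f(R)\ne0$. Then $\kappa(u\otimes f)=0$ for every Cartan foliation with group $G$. For torsion-free foliations, the hypothesis is needed only for $R\in\mathcal R$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:local} to the curvature tensor, with $S=\{R:f(R)\neq0\}$ and $\zeta=f(\Omega)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Linear connections}
Let $G=GL_q^+(\R)$ and $q=2n$. Put $c_i(A)=\tr A^i$, and let $h_i$ be a transgression of $c_i$ in the Weil algebra. For odd $m$, we take for $h_m$ the Chern-Simons form of the pair $(\theta_\kk,\theta)$. It is $K$-basic. Modulo curvature, it is a non-zero multiple of the form
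\[
u_m(A_1,\dots,A_{2m-1})=\operatorname{Alt}\tr(A_1\cdots A_{2m-1}),\qquad A_i\in\p .
\]
For $I\subset\{1,\dots,q\}$ and a partition $J$ of the integer $|J|$, we write $h_I$ and $c_J$ for the corresponding products. The \textbf{residual classes} are the $h_Ic_J$ with $|J|=n$.

Recall from \cite{God,KT} that
\[
H^\bullet(W(\mathfrak{gl}_q)_n)=\mathcal H\otimes\Lambda(h_{n+1},\dots,h_q).
\]
The space $\mathcal H$ has the Vey basis. It consists of $1$ and of the classes $h_Ic_J$ for which $I\subset\{1,\dots,n\}$ has least element $i$, all parts of $J$ are at least $i$, and $n-i<|J|\le n$.

\begin{lemma}\label{lem:ideal}
Let $m\ge3$ be odd, and suppose that $u_m$ is non-zero on $\p_w$. Then $w$ is annihilated by a simple subalgebra $\s\subset\mathfrak{gl}_q(\C)$ for which $\C^q$ is not self-dual. Moreover, $\s$ is $\mathfrak{sl}_\ell$ with $\ell\ge m$, or $\mathfrak{so}_{2m}$, or else $\mathfrak e_6$ with $m\in\{5,9\}$.
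\end{lemma}

\begin{proof}
The subalgebra $\mathfrak l=\p_w+[\p_w,\p_w]$ annihilates $w$. It is stable under transposition, hence reductive. The transgression of $c_m|_{\mathfrak l}$ is non-zero, so $c_m$ is an indecomposable invariant of $\mathfrak l$. It is then indecomposable on some simple ideal $\s$ of $\mathfrak l_\C$. The algebras listed are the simple ones with a basic invariant of odd degree $m$. Finally, traces of odd powers vanish in a self-dual representation.
\end{proof}

\begin{theorem}\label{thm:linear}
For framed Cartan foliations with group $GL_q^+(\R)$, $q=2n$, the following statements hold.
\begin{enumerate}
\item A residual class $h_Ic_J$ vanishes on every such foliation if $I$ contains $m=1$, or an odd $m\ge11$ with $m(m-1)>2q$.
\item The rank of the universal characteristic map is $o\bigl(\dim H^\bullet(W(\mathfrak{gl}_q)_n)\bigr)$ as $q\to\infty$.
\item The residual classes span a space of dimension at least $2^{q-1}$. The rank on this space is at most $2^{q/2+O(\sqrt q)}$, and it is at least $2^{q/2-2}$ if $4\mid q$.
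\end{enumerate}
\end{theorem}

\begin{proof}
(1) We apply Theorem \ref{thm:local} to the curvature, with
\[
u=u_m,\qquad \zeta=h_{I\setminus\{m\}}c_J,\qquad S=\{R:c_J(R)\neq0\}.
\]
Let $R\in S$. Anything that preserves $R$ preserves the volume form $c_J(R)$. Hence $u_1=\tr$ vanishes on $\p_R$.

Now let $m\geq11$ be as in the statement, and suppose that $u_m$ is non-zero on $\p_R$. Take $\s$ from Lemma \ref{lem:ideal}. A representation of $\mathfrak{so}_{2m}$ that is not self-dual has dimension at least $2^{m-1}>q$. So $\s=\mathfrak{sl}_\ell$ with $\ell\ge m$. Apart from the trivial representation, the standard one $E$ and its dual, the irreducible representations of $\s$ have dimension at least $\ell(\ell-1)/2>q$. Thus
\[
\C^q=E^{\oplus a}\oplus(E^*)^{\oplus b}\oplus\C^c,\qquad a\ne b.
\]
Let $\C^*$ act on these summands with weights $1$, $-1$ and $0$. The $\ell$-th roots of unity act through $SL_\ell(\C)$, so they fix $R$. The weights of a tensor with four indices lie between $-4$ and $4$, and $\ell>4$. Hence all of $\C^*$ fixes $R$, and therefore fixes $c_J(R)$. This is impossible, since $\C^*$ acts on top forms with weight $\ell(b-a)\ne0$.

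(2) Let $p$ be the partition function. The Vey basis of $\mathcal H$ has $2^{n-1}p(n)$ elements with $i=1$. By (1), these lie in the kernel, and so do their products with $\Lambda(h_{n+1},\dots,h_q)$. There are $p(k)-p(k-1)$ partitions of $k$ with no part equal to $1$. So the number of remaining basis elements of $\mathcal H$ is at most
\[
1+\sum_{i=2}^n2^{n-i}\bigl(p(n)-p(n-i)\bigr).
\]
This is $o(2^np(n))$, because $p(n-i)/p(n)\to1$ for each fixed $i$.

(3) The classes $h_Ic_1^n$ with $1\in I$ are $2^{q-1}$ basis elements. By (1), a residual class can survive only if the odd elements of $I$ are $O(\sqrt q)$. This leaves at most $2^{n+O(\sqrt q)}p(n)$ classes, and $\log p(n)=O(\sqrt q)$.

For the lower bound, let $n$ be even. Foliate the oriented orthonormal frame bundle of $\C P^n$ by its fibres. The forms $c_4,c_6,\dots,c_{q-2}$ and the Euler form are constant multiples of powers of $c_2$, and $c_2^{n/2}$ is a volume form on the base. Subtracting multiples of $h_2$ from their transgressions therefore gives closed forms $h_4',\dots,h_{q-2}',h_\chi'$. The product of all of these with $h_2c_2^{n/2}$ is a volume form on the frame bundle. Pairing with complementary products shows that the classes
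\[
h_2h_Ic_2^{n/2}=h_2h'_Ic_2^{n/2},\qquad I\subset\{4,6,\dots,q-2\},
\]
are linearly independent. There are $2^{q/2-2}$ of them.
\end{proof}

\subsection{The top degree}
Let $G\subset GL_q(\R)$ be non-compact, and let $q=2n$. Write $\mathcal R_0\subset\mathcal R$ for the space of curvature tensors annihilated by $\p$. By Lemma \ref{lem:formal}, the classes of degree $d+q$ are exactly the $v\otimes f$.

\begin{theorem}\label{thm:top}
If $f\in I^n(G)$ satisfies $f(R)=0$ for all $R\in\mathcal R_0$, then $v\otimes f$ vanishes on every torsion-free Cartan foliation with group $G$.

Conversely, let $G$ be semisimple without compact factors, and suppose that $f(R)\ne0$ for some $R\in\mathcal R_0$. Then $v\otimes f$ is non-zero on a transversely symmetric foliation of a closed manifold.
\end{theorem}

\begin{proof}
The form $v$ vanishes on every proper subspace of $\p$. So the first statement follows from Corollary \ref{cor:criterion}.

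In the converse, $\p$ generates $\g$, so $R$ is $G$-invariant. This and the Bianchi identity show that $[x,y]=-R(x,y)$ makes $\s=\g\oplus\R^q$ a Lie algebra. The pair $(\s,\g)$ is symmetric, so the differential of $C^\bullet(\s,\g)$ is zero. The Chern-Weil class $[f(R)]\in H^q(\s,\g)$ is therefore non-zero.

This class can be computed from the curvature of any $\g$-equivariant projection $\s\to\g$. The radical $\mathfrak r$ of $\s$ meets $\g$ trivially, so we can choose a projection that kills $\mathfrak r$. Since $\mathfrak r$ is an ideal, its elements contract to zero with the curvature of that projection. If $\mathfrak r$ were non-zero, the resulting $q$-form on the $q$-dimensional space $\s/\g$ would vanish. Hence $\s$ is semisimple.

Let $\widehat G$ be the adjoint group of $\s$. It contains $G$ as a closed subgroup, and it has a torsion-free cocompact lattice $\Lambda$ \cite{Bor}. The fibres of $\widehat G/K\to\widehat G/G$ define a foliation of the closed manifold $X=\Lambda\backslash\widehat G/K$, transversely modelled on the symmetric space $\widehat G/G$. The form $v_X\wedge f(\Omega)$ is a volume form on $X$.
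\end{proof}

\begin{corollary}\label{cor:kahler}
Consider a transversely pseudo-K\"ahler foliation of complex signature $(a,b)$, with $a,b\ge1$ and $a+b=n$. Let $N^-\subset N$ be a maximal negative complex subbundle. Let $f$ be a polynomial of weight $n$ in the Chern classes whose Chern number on $\C P^n$ is zero. Then, with $c_1$ now denoting the first Chern class,
\[
c_1(N^-)^{ab}\,f(N)=0\quad\text{in }H^\bullet(X;\R).
\]
\end{corollary}

\begin{proof}
Here $G=U(a,b)$, and $\p$ generates $\mathfrak{su}(a,b)$. We have $\mathcal R\otimes\C=S^2\C^n\otimes S^2(\C^n)^*$. By Schur's lemma, $\mathcal R_0$ is the line of tensors of constant holomorphic sectional curvature. Their total Chern form is $(1+x)^{n+1}$, with $x$ a multiple of the K\"ahler form, as for $\C P^n$. So $f$ vanishes on $\mathcal R_0$. By \eqref{eq:primary}, $c_1(N^-)$ corresponds to a non-zero multiple of the K\"ahler form of $Y$, and $Y$ has complex dimension $ab$. Now apply Theorem \ref{thm:top}.
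\end{proof}

By Lemma \ref{lem:formal}, none of these relations with $f\neq0$ holds in the truncated Weil algebra.

\subsection{Pseudo-Riemannian foliations}
Let $G=SO^0(r,s)$, where $1\le r\le s$ and $q=r+s$ is divisible by $4$. We use the transverse Levi-Civita connection. By a \textbf{Pontryagin polynomial} we mean an element of $I^n(G)$ that is invariant under $O(r,s)$.

\begin{proposition}\label{prop:pseudo}
If $f$ is a Pontryagin polynomial and $\deg u\ge(r-1)s+2$, then $u\otimes f$ vanishes on every pseudo-Riemannian foliation of signature $(r,s)$. In particular, the universal characteristic map is not injective.
\end{proposition}

\begin{proof}
Let $R\in\mathcal R$, and suppose that $u$ is non-zero on $\p_R$. By Corollary \ref{cor:criterion}, it suffices to show that $f(R)=0$.

Identify $\p$ with $\R^r\otimes\R^s$, and fix a unit vector $a\in\R^r$. Since $\dim\p_R\ge(r-1)s+2$, the space $\p_R$ meets $a\otimes\R^s$ in dimension at least two. A plane in this intersection generates $\mathfrak{so}(E)$, where $E\subset\R^q$ is a non-degenerate subspace of signature $(1,2)$. Thus $R$ is $\mathfrak{so}(E)$-invariant.

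Regard $R$ as a four-linear form on $E\oplus E^\perp$. The components with exactly one argument in $E$ vanish, because $E$ has no invariant linear form. For $z\in E^\perp$, the restriction of $R(\cdot,\cdot,\cdot,z)$ to $E$ is an invariant trilinear form, hence a multiple of the volume form of $E$. The first Bianchi identity forces that multiple to be zero.

It follows that $R$ is preserved by $\sigma=-\mathrm{id}_E\oplus\mathrm{id}_{E^\perp}\in O(r,s)$. Then $\sigma$ preserves the top form $f(R)$. Since $\det\sigma=-1$, we get $f(R)=0$.

For the last assertion, take $u=v$, of degree $rs\geq(r-1)s+2$, and use Lemma \ref{lem:formal}.
\end{proof}

\begin{theorem}\label{thm:index2}
Let $r=2$. Let $e$ be the Euler class of a timelike plane subbundle of $N$, and let $p_J$ be a monomial of degree $q$ in the Pontryagin classes of $N$. Then $e^kp_J$ vanishes in real cohomology for every foliation of signature $(2,q-2)$ if and only if $k\ge q/2$. In $H^\bullet(W(\g,K)_n)$ it is non-zero for all $k\le q-2$.
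\end{theorem}

\begin{proof}
The space $Y$ is Hermitian symmetric, of complex dimension $q-2$. By \eqref{eq:primary}, $e$ corresponds to a non-zero multiple of its K\"ahler form. Lemma \ref{lem:formal} gives the last statement, and Proposition \ref{prop:pseudo} gives the vanishing for $2k\ge s+2=q$.

It remains to find a foliation with $e^{n-1}p_J\ne0$. The group $\widehat G=PU(1,n)$ acts transitively on the positive lines of $\C^{1,n}$, with stabilizer $L=U(1,n-1)$. The space $\widehat G/L$ is pseudo-K\"ahler, of real signature $(2,q-2)$ and of non-zero constant holomorphic sectional curvature. Its total Pontryagin form is $(1+x^2)^{n+1}$, where $x$ is a non-zero multiple of the K\"ahler form. Each $p_J$ is thus represented by a volume form.

Take a torsion-free cocompact lattice $\Lambda\subset\widehat G$, and set
\[
X=\Lambda\backslash\widehat G/\bigl(U(1)\times U(n-1)\bigr).
\]
This closed manifold has a foliation transversely modelled on $\widehat G/L$. Its leaves are covered by complex hyperbolic $(n-1)$-space. On them, the timelike plane is the tautological complex line, whose Euler form is non-degenerate. Hence $e^{n-1}p_J$ is represented by a volume form on $X$.
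\end{proof}

One might try to account for these relations by enlarging the Weil algebra so that it contains all the local invariants. This fails. Call a form on the orthonormal frame bundle \textbf{natural} if it is given by a universal polynomial in the components of $\theta$ and of the soldering form, whose coefficients are smooth functions of the components of $R,\nabla R,\dots,\nabla^jR$ for some $j$.

\begin{proposition}\label{prop:natural}
Let $f\neq0$ be a Pontryagin polynomial and let $0\neq u\in(\Lambda^k\p^*)^K$. Suppose that $u=v$ or that $rs$ is even. Then no $K$-basic natural form $\beta$ satisfies
\[
d\beta=u(\theta)\wedge f(\Omega)
\]
for all metrics of signature $(r,s)$.
\end{proposition}

\begin{proof}
Suppose that $\beta$ exists, and multiply the metric by $t^2$. After identifying the frame bundles, $\theta$ and $\Omega$ are unchanged. The soldering form is multiplied by $t$, and the components of $\nabla^jR$ by $t^{-j-2}$. Taylor's formula at the origin gives an asymptotic expansion of $\beta$ in descending powers of $t$ as $t\to\infty$, locally in $C^1$. The coefficient of $t^0$ is again a $K$-basic natural primitive. We may therefore assume that $\beta$ has polynomial coefficients.

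The identity and the condition of being $K$-basic are now algebraic in a finite jet of an orthonormal coframe and in a point of $G$. They consequently hold for complex coframes and points of $G_\C$ as well.

Let $Z$ be a closed oriented Riemannian $q$-manifold. Multiply the first $r$ members of each oriented orthonormal coframe by $\sqrt{-1}$. This gives a bundle of complex coframes whose group is the compact form $G_c$ of $G$. Its quotient by $K$ is a closed manifold fibred over $Z$ with fibre $G_c/K$. On this quotient, $u(\theta)\wedge f(\Omega)$ is exact.

The form $u(\theta)$ represents a non-zero class on the fibre. If $u=v$, integration shows that the Pontryagin number $f[Z]$ is zero. If $rs$ is even, then $G_c$ and $K$ have equal rank, and the characteristic classes of $K$ span the cohomology of the fibre. Multiplying by one that pairs non-trivially with $u$ and integrating again gives $f[Z]=0$. This contradicts the linear independence of Pontryagin numbers.
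\end{proof}

\subsection{Projective foliations}
Theorem \ref{thm:local} also applies to the ordinary Gelfand-Fuks classes $h_Ic_J$ with $|J|=q$. These are computed from a Bott connection, whose curvature lies in $F^1$, so that $c_J\in F^q$.

\begin{corollary}
Let $q\ge3$ be odd, and consider a transversely oriented foliation of codimension $q$ with a transverse projective structure, not assumed to be flat. Suppose that some Gelfand-Fuks class $h_Ic_J$ with $q\in I$ and $|J|=q$ is non-zero. Then the projective Weyl tensor vanishes on a set of positive measure. If $X$ is connected and the data are real analytic, the structure is flat.
\end{corollary}

\begin{proof}
The Weyl tensor is a basic tensor with values in $V=(\R^{q*})^{\otimes3}\otimes\R^q$. If $u_q$ is non-zero on $\p_w$, the algebra in Lemma \ref{lem:ideal} must be $\mathfrak{sl}_q(\C)$, for reasons of dimension. A primitive $q$-th root of unity $z\in SL_q(\C)$ acts on $V_\C$ by $z^{-2}\ne1$, so $w=0$.

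If the Weyl tensor were non-zero almost everywhere, Theorem \ref{thm:local} with $S=V\setminus\{0\}$ and $\zeta=h_{I\setminus\{q\}}c_J$ would therefore make the class vanish. In the analytic case, vanishing on a set of positive measure implies vanishing everywhere, and for $q\geq3$ this is flatness.
\end{proof}

\end{document}
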